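\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\alph{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Modular nuclearity beyond quasi-free states:\\A sharp growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lechner and Sanders proved that the quasi-free Hadamard states of a free scalar field satisfy the modular $\ell^p$-condition. We extend this theorem to states that are not quasi-free. On a globally hyperbolic spacetime of dimension $d+1$, the condition holds whenever the $n$-th roots of the normal ordered moments, measured in Sobolev norms of arbitrarily large order $s$, are $o(n^{1/2+s/d})$. For quasi-free Hadamard states they are $O(n^{1/2})$. The threshold is exact: the statement is false with $O$ in place of $o$. For an arbitrary Hadamard state, the approximation numbers of the modular maps decay faster than every inverse power of $\log n$, and this is optimal as well.

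The proof also shows that all Hadamard states on the Weyl algebra are locally quasi-equivalent. Finally, we construct quasi-free states which satisfy the modular $\ell^p$-condition without being locally normal. This answers a question of Lechner and Sanders.
\end{abstract}

\section{Introduction}

A quantum field on a curved spacetime has in general no vacuum, and its admissible states have to be singled out by local criteria. For free fields the accepted criterion is the Hadamard condition \cite{KW,Rad}, which fixes the singularities of the two-point function. A second family of criteria, going back to Buchholz and Wichmann \cite{BW}, limits the size of the local phase space and makes no reference to fields. Its modular form, due to Buchholz, D'Antoni and Longo \cite{BDL1,BDL2}, concerns the maps
\[
\Xi:x\mapsto\Delta^\alpha x\Omega,\qquad 0<\alpha<\tfrac12 .
\]
Here $\Omega$ represents the state, $x$ runs through the observables of a bounded region, and $\Delta$ is the modular operator of a larger region.

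Lechner and Sanders \cite{LS} turned this into a generally covariant criterion. Their modular $\ell^p$-condition asks that the error $\alpha_n(\Xi)$ of the best approximation of rank $n$ decay faster than every inverse power of $n$. Their main theorem \cite[Thm.~5.1]{LS} establishes it for all quasi-free Hadamard states of a free scalar field, and they show that it passes to finite mixtures. They leave open whether the condition forces a quasi-free state to be locally quasi-equivalent to the Hadamard states.

The assumption that the state is quasi-free reduces such problems to a one-particle space. It also underlies the theorems of Verch on nuclearity and local quasi-equivalence \cite{V93,V94}, their analogues for Dirac fields \cite{DH}, and the recent work on quasi-equivalence in \cite{CCS,CS}. The Hadamard class is much larger, however. If all $n$-point functions of a Hadamard state exist, their normal ordered versions are smooth \cite{HR,San}, but their growth in $n$ is not prescribed. Hollands and Ruan conjectured that all these states are locally quasi-equivalent \cite[Remark~4 after Thm.~III.1]{HR}.

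\medskip

In this article we remove the quasi-free assumption, as far as growth conditions allow. Let the spacetime have dimension $d+1$. Let $m_n$ be the $n$-th root of the norm of the $n$-th normal ordered moment, taken in a local Sobolev norm of order $s$; see \eqref{eq:mn}. Our main result, Theorem~\ref{thm:main}, is that the modular $\ell^p$-condition holds if
\begin{equation}\label{eq:intro}
m_n=o\bigl(n^{\frac12+\frac sd}\bigr)\qquad(n\to\infty)
\end{equation}
for arbitrarily large $s$. Quasi-free Hadamard states have $m_n=O(n^{1/2})$, so the theorem of \cite{LS} is a special case. For a Hadamard state with no growth restriction we prove
\begin{equation}\label{eq:intro2}
\alpha_n(\Xi)=O\bigl((\log n)^{-N}\bigr)\qquad\text{for all }N .
\end{equation}
We also prove the conjecture of Hollands and Ruan for states on the Weyl algebra. These last two results require only the two-point function to exist.

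The bounds cannot be improved (Theorem~\ref{thm:sharp}). If $o$ is replaced by $O$ in \eqref{eq:intro}, even for all large $s$ at once, the modular $\ell^p$-condition may fail. Every sequence that decays as in \eqref{eq:intro2} is eventually dominated by the approximation numbers of some Hadamard state, for every pair of regions. In particular, the natural conjecture that all Hadamard states satisfy the modular $\ell^p$-condition is false. The question of Lechner and Sanders has a negative answer too, on every globally hyperbolic spacetime (Theorem~\ref{thm:beam}).

\medskip

Our proofs do not use the theorem of \cite{LS} or its reduction to one particle. In Section~\ref{sec:mod} we bound $\alpha_n(\Xi)$ from above by factoring the inclusion of local algebras through a type I factor, and from below by decomposing the state. Section~\ref{sec:fock} converts bounds on moments into bounds on the eigenvalues of a density matrix on Fock space. The threshold \eqref{eq:intro} comes from a counting lemma in that section. The factorization is constructed in Section~\ref{sec:loc}. It is a completely positive map which does not depend on the state and preserves the ground state up to a smooth error. Section~\ref{sec:free} contains the results on the free field, and Section~\ref{sec:disc} discusses what remains open.

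\section{The modular $\ell^p$-condition}\label{sec:mod}

\subsection{Definitions}

Let $\omega$ be a state on a unital $C^*$-algebra $\A$, with GNS triple $(\pi,\mathcal H,\Omega)$. Put $\mathcal M=\pi(\A)''$ and let $Q\in\mathcal M$ be the support projection of the state. As in \cite[Sect.~2.1]{LS}, the modular operator $\Delta_\omega\ge0$ is determined by
\[
\|\Delta_\omega^{1/2}x\Omega\|=\|Qx^*\Omega\|,\qquad x\in\mathcal M,
\]
where $\mathcal M\Omega$ is a core for $\Delta_\omega^{1/2}$. For a unital $C^*$-subalgebra $\tilde\A\subset\A$ and $0<\alpha<\frac12$ we consider
\begin{equation}\label{eq:Xi}
\Xi^{(\alpha)}:\pi(\tilde\A)''\to\mathcal H,\qquad x\mapsto\Delta_\omega^\alpha x\Omega ,
\end{equation}
and we write $\bar\alpha=\min\{\alpha,\frac12-\alpha\}$.

The approximation number $\alpha_n(\Xi)$, $n\ge0$, of a bounded map $\Xi$ is its distance from the maps of rank at most $n$. The map is called $\ell^p$ if $\sum_n\alpha_n(\Xi)^p<\infty$. Our maps take values in Hilbert spaces, and for these
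\begin{equation}\label{eq:width}
\alpha_n(\Xi)=\inf_\Pi\ \sup_{\|x\|\le1}\|(1-\Pi)\Xi x\|,
\end{equation}
where $\Pi$ runs over the orthogonal projections of rank at most $n$.

We use two observations without further comment. First, if $\|\Xi_1x\|\le\|\Xi_2x\|$ for all $x$, then $\Xi_1=B\Xi_2$ with a contraction $B$, so $\alpha_n(\Xi_1)\le\alpha_n(\Xi_2)$. Second, $\Xi^{(\alpha)}$ has the same approximation numbers as the map $\Xi^{(\alpha)}\circ\pi$ on $\tilde\A$. This follows from \eqref{eq:width}, Kaplansky's density theorem and the bound $\|\Delta_\omega^\alpha x\Omega\|^2\le\|x\Omega\|^2+\|x^*\Omega\|^2$.

A \emph{region} of a globally hyperbolic spacetime $M$ is a non-empty, open, relatively compact and causally convex subset. We write $\tO\Subset O$ if the closure of $\tO$ lies in $O$. In that case there is a further region between the two, of the form $I^+(G)\cap I^-(G)$ with $G$ a small neighborhood of the closure of $\tO$. Given a net $O\mapsto\A(O)$ and a state $\omega$, let $\Xi^{(\alpha)}_{\tO,O;\omega}$ be the map \eqref{eq:Xi} for $\A(\tO)\subset\A(O)$ and the restriction of $\omega$ to $\A(O)$.

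\begin{definition}[\cite{LS}]
The state $\omega$ satisfies the \emph{modular $\ell^p$-condition} if $\Xi^{(\alpha)}_{\tO,O;\omega}$ is $\ell^p$ for all $p>0$, all $\alpha\in(0,\frac12)$ and all regions $\tO\Subset O$.
\end{definition}

Equivalently, the approximation numbers are $O(n^{-N})$ for all $N$. In \cite{LS} the regions are also required to have non-empty causal complements. Our positive results do not need this, and our counterexamples include such regions.

\subsection{Comparison of modular operators}

The following variational formula is known; see \cite{Kos,PW}. We give the proof because our states need not be faithful.

\begin{lemma}\label{lem:K}
For $x\in\A$ and $t>0$ let
\[
K_\omega(t,x)=\inf_{y\in\A}\bigl\{\omega((x-y)^*(x-y))+t\,\omega(yy^*)\bigr\}.
\]
Then
\[
\|\Delta_\omega^\alpha\pi(x)\Omega\|^2=\frac{\sin2\pi\alpha}{\pi}\int_0^\infty K_\omega(t,x)\,\frac{dt}{t^{1+2\alpha}} .
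\]
\end{lemma}
\begin{proof}
Put $\xi=\pi(x)\Omega$. By Kaplansky's theorem, $K_\omega(t,x)$ is the infimum of $\|\xi-y\Omega\|^2+t\|y^*\Omega\|^2$ over $y\in\mathcal M$. Replacing $y$ by $yQ$ leaves $y\Omega$ unchanged and lowers $\|y^*\Omega\|$ to $\|\Delta_\omega^{1/2}y\Omega\|$. Since $\mathcal M\Omega$ is a core, the spectral theorem gives $K_\omega(t,x)=\langle\xi,t\Delta_\omega(1+t\Delta_\omega)^{-1}\xi\rangle$. Now use
\begin{equation}\label{eq:int}
\frac{\sin2\pi\alpha}{\pi}\int_0^\infty\frac{t\lambda}{1+t\lambda}\,\frac{dt}{t^{1+2\alpha}}=\lambda^{2\alpha},\qquad\lambda\ge0.\qedhere
\end{equation}
\end{proof}

Let $\Phi:\mathcal B\to\A$ be unital and completely positive. The Schwarz inequality $\Phi(y)^*\Phi(y)\le\Phi(y^*y)$ gives
\begin{equation}\label{eq:mono}
K_\omega(t,\Phi(x))\le K_{\omega\circ\Phi}(t,x).
\end{equation}
Taking for $\Phi$ an inclusion, we see that $\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})$ does not increase when $O$ is enlarged or $\tO$ is shrunk (cf.\ \cite[Cor.~2.11]{LS}).

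For a density matrix $\rho$ with eigenvalues $\rho_1\ge\rho_2\ge\dots$ we write $\tau_k(\rho)=\sum_{i>k}\rho_i$. The next estimate adapts the use of intermediate type I factors in \cite{BDL1}.

\begin{proposition}\label{prop:upper}
Let $\Phi:\mathcal B\to\A$ be unital and completely positive, and let $\iota:\tilde\A\to\mathcal B$ be a homomorphism with $\Phi\circ\iota=\mathrm{id}$. Suppose that $\omega\circ\Phi$ is given by a density matrix $\rho$ in an irreducible representation $\pi_0$ of $\mathcal B$. Then
\[
\alpha_{k^2}(\Xi^{(\alpha)})\le2\,\tau_k(\rho)^{\bar\alpha}.
\]
\end{proposition}
\begin{proof}
Realize the GNS representation of $\omega\circ\Phi$ on Hilbert-Schmidt operators, with cyclic vector $\rho^{1/2}$. The power $\Delta^\alpha_{\omega\circ\Phi}$ sends $y\rho^{1/2}$ to $\Theta(y):=\rho^\alpha y\rho^{1/2-\alpha}$. By Lemma~\ref{lem:K} and \eqref{eq:mono},
\[
\|\Delta_\omega^\alpha\pi(x)\Omega\|\le\|\Theta(\pi_0(\iota x))\|_2,\qquad x\in\tilde\A .
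\]
Let $\Pi$ project onto the first $k$ eigenvectors of $\rho$. The map $y\mapsto\Pi\Theta(y)\Pi$ has rank at most $k^2$. H\"older's inequality with the exponents $1/\alpha$, $\infty$ and $1/(\frac12-\alpha)$ gives
\[
\|\Theta(y)-\Pi\Theta(y)\Pi\|_2\le\bigl(\tau_k(\rho)^{\alpha}+\tau_k(\rho)^{1/2-\alpha}\bigr)\|y\| .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $\omega\ge\int\omega_z\,dP(z)$, where $P$ is a finite positive measure and $(\omega_z)$ is a measurable family of states on $\A$. Let $x_1,\dots,x_N$ lie in the unit ball of $\tilde\A$, and suppose that the functions $z\mapsto\omega_z(x_i)$ are mutually orthogonal in $L^2(P)$, with norms at least $\delta$. Then $\alpha_n(\Xi^{(\alpha)})\ge\delta/\sqrt2$ for $n\le N/2$.
\end{proposition}
\begin{proof}
For all $x,y\in\A$,
\begin{align*}
\omega_z((x-y)^*(x-y))+t\,\omega_z(yy^*)&\ge|\omega_z(x)-\omega_z(y)|^2+t|\omega_z(y)|^2\\
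&\ge\frac t{1+t}|\omega_z(x)|^2 .
\end{align*}
So Lemma~\ref{lem:K} and \eqref{eq:int} give $\|\Delta_\omega^\alpha\pi(x)\Omega\|\ge\|Rx\|_{L^2(P)}$, where $(Rx)(z)=\omega_z(x)$. Let $\xi_i$ be the orthonormal vectors $Rx_i/\|Rx_i\|$. A projection $\Pi$ of rank at most $N/2$ has $\sum_i\|\Pi\xi_i\|^2\le N/2$, so $\|(1-\Pi)\xi_i\|^2\ge\frac12$ for some $i$. The claim follows from \eqref{eq:width}.
\end{proof}

If the $\omega_z$ are normal in the representation $\pi$, we may apply this to the weak closures of $\pi(\tilde\A)$ and $\pi(\A)$, which have the same map $\Xi^{(\alpha)}$.

\section{Moment conditions and second quantization}\label{sec:fock}

The Weyl algebra of a symplectic space is generated by unitaries with $W(u)W(v)=e^{-i\sigma(u,v)/2}W(u+v)$. We say that a state $\omega$ on it is \emph{of class $C^k$} if $u\mapsto\omega(W(u))$ is $C^k$ on every finite dimensional subspace. The quasi-free state with covariance $\mu$ is $\omega_\mu(W(u))=e^{-\mu(u,u)/2}$. The moments of $\omega$, normal ordered with respect to $\omega_\mu$, are
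\begin{equation}\label{eq:Pn}
P_n(u)=\Bigl(-i\frac d{dt}\Bigr)^n\Big|_{t=0}\,e^{t^2\mu(u,u)/2}\,\omega(W(tu)),\qquad n\le k .
\end{equation}

In this section the symplectic space consists of the rapidly decreasing complex sequences $z=(z_j)_{j\ge1}$, with $\langle z,z'\rangle=\mu(z,z')+\frac i2\sigma(z,z')$. In the Fock representation $\pi_0$ we have $W(z)=e^{i\phi(z)}$ with $\phi(z)=\sum_j(z_ja_j^*+\bar z_ja_j)$. We put $|z|_\theta^2=\sum_jj^{-\theta}|z_j|^2$.

\begin{theorem}\label{thm:fock}
Let $\theta>1$ and $1<\eta<\theta$.
\begin{enumerate}
\item If $\omega$ is of class $C^2$ and $|P_2(z)|\le C|z|_\theta^2$, then $\omega$ is given by a density matrix $\rho$ on Fock space, and $\tau_k(\rho)=O((\log k)^{-\eta})$.
\item Suppose that $\omega$ is of class $C^\infty$, and that for every $\eps>0$ there is a $C_\eps$ with
\[
|P_n(z)|\le C_\eps\bigl(\eps\, n^{(1+\theta)/2}|z|_\theta\bigr)^n\qquad\text{for all }n,z .
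\]
Then $\Tr\rho^{1/\eta}<\infty$, and $\tau_k(\rho)=O(k^{1-\eta})$.
\end{enumerate}
\end{theorem}

Part b) rests on a counting lemma. We write $\bk,\bl$ for finitely supported sequences in $\mathbb N_0$, with the usual multi-index notation.

\begin{lemma}\label{lem:count}
Let $1/\theta<p\le1$ and $r_\bk\ge0$. Suppose that for every $\eps>0$ there is a $C_\eps$ such that
\begin{equation}\label{eq:count}
r_\bk\binom\bk\bl\prod_jj^{\theta l_j}\le C_\eps\,\eps^nn^{\theta n}\qquad\text{whenever }\bl\le\bk,\ |\bl|=n\ge1 .
\end{equation}
Then $\sum_\bk r_\bk^p<\infty$.
\end{lemma}
\begin{proof}
We attach to each $\bk\ne0$ a pair $(J,\bl)$ for which \eqref{eq:count} is effective. For $J\ge1$ define $\bk^J$ by
\[
k_j^J=\bigl\lfloor k_j\min\{1,j/J\}^\theta\bigr\rfloor .
\]
Then $\bk=\bk^1\ge\bk^2\ge\dots$. Let $J$ be the largest integer with $|\bk^J|\ge J$. As $|\bk^{J+1}|\le J$, we can choose $\bl$ with
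\[
\bk^{J+1}\le\bl\le\bk^J,\qquad|\bl|=J .
\]
If $j\le J$ and $l_j\ge1$, then $\binom{k_j}{l_j}\ge(k_j/l_j)^{l_j}\ge(J/j)^{\theta l_j}$. With $x_j=\min\{1,J/j\}$, the hypothesis therefore gives
\begin{equation}\label{eq:rk}
r_\bk\le C_\eps\,\eps^J\prod_jx_j^{\theta l_j}.
\end{equation}

Next we count the $\bk$ that lead to a given pair $(J,\bl)$. For $j>J$ we have $k_j=l_j$. For $j\le J$, the inequality $l_j\ge k_j^{J+1}$ implies $k_j<(l_j+1)((J+1)/j)^\theta$. This leaves at most $2^{l_j+1}((J+1)/j)^\theta$ values for $k_j$. Since $(J+1)^J/J!\le e^J$, there are at most $(4e^\theta)^J$ such $\bk$.

Put $q=p\theta>1$. Then $\sum_jx_j^q\le Jq/(q-1)$, and hence
\[
\sum_{|\bl|=J}\prod_jx_j^{ql_j}\le2^J\prod_j\bigl(1-\tfrac12x_j^q\bigr)^{-1}\le2^J\exp\sum_jx_j^q\le\bigl(2e^{q/(q-1)}\bigr)^J .
\]
Together with \eqref{eq:rk} this yields
\[
\sum_{\bk\ne0}r_\bk^p\le C_\eps^p\sum_{J\ge1}\bigl(8e^{\theta+q/(q-1)}\eps^p\bigr)^J,
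\]
which is finite for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fock}]
a) The normality is an instance of Chaiken's criterion \cite{Cha}, but we need the energy bound that comes with it. With $e_j$ the standard basis, $\omega(a_j^*a_j)=\frac14(P_2(e_j)+P_2(ie_j))\le Cj^{-\theta}$. Thus
\[
E_0:=\sum_jj^{\eta-1}\omega(a_j^*a_j)<\infty .
\]
The operator $H=\sum_jj^{\eta-1}a_j^*a_j$ on Fock space has compact resolvent, so the density matrices with $\Tr\rho H\le E_0$ form a compact set in trace norm. By the Stone-von Neumann theorem, the restriction of $\omega$ to the first $J$ modes has a density matrix. Tensored with the vacuum of the other modes, it lies in this compact set. A limit point $\rho$ as $J\to\infty$ agrees with $\omega$ on $W(z)$ for all finitely supported $z$. In the GNS representation of $\omega$ we have
\[
\|(W(z)-1)\Omega\|^2\le\|z\|^2+P_2(z)\le C'\|z\|^2 .
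\]
Hence $\omega(W(z))$ is the limit of its values on the truncations of $z$, and the agreement extends to all $z$.

Comparison with an integral gives $\log\Tr e^{-\beta H}\le c\beta^{-1/(\eta-1)}$. Choosing $\beta=E^{1/\eta-1}$, we find that $H$ has at most $\exp(c'E^{1/\eta})$ eigenvalues in $[0,E]$. If $k$ is at least this number, the variational principle gives $\tau_k(\rho)\le\Tr\rho\,1_{(E,\infty)}(H)\le E_0/E$. This is the claim.

b) Let $r_\bk$ be the diagonal entries of $\rho$ in the occupation number basis. As $\omega$ is of class $C^\infty$, its GNS vector lies in the domain of all polynomials in the $a_j$ and $a_j^*$. For finitely supported $z$, the number $P_n(z)$ is then the expectation of the Wick power ${:}\phi(z)^n{:}$. Averaging $P_{2n}(z)$ over the phases of the $z_j$ gives
\[
\sum_{|\bl|=n}\frac{(2n)!}{(\bl!)^2}\,\omega(a^{*\bl}a^\bl)\prod_j|z_j|^{2l_j}
=\sum_{|\bl|=n}\frac{(2n)!}{\bl!}\sum_{\bk\ge\bl}r_\bk\binom\bk\bl\prod_j|z_j|^{2l_j}.
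\]
All terms are non-negative, so each obeys the bound assumed for $P_{2n}$. Fix $\bl$ and take $|z_j|^2=l_jj^\theta$, so that $|z|_\theta^2=n$. Since $\prod_jl_j^{l_j}\ge\bl!$, we obtain
\[
(2n)!\;r_\bk\binom\bk\bl\prod_jj^{\theta l_j}\le C_\eps\,\eps^{2n}(2n)^{(1+\theta)n}n^n .
\]
As $(2n)!\ge(2n/e)^{2n}$, this is \eqref{eq:count} after renaming $\eps$.

Take $p=1/\eta$. Concavity and Lemma~\ref{lem:count} give $\Tr\rho^p\le\sum_\bk r_\bk^p<\infty$. Consequently $\rho_k=O(k^{-\eta})$ and $\tau_k(\rho)=O(k^{1-\eta})$.
\end{proof}

\section{Localization on closed Riemannian manifolds}\label{sec:loc}

Let $\Sigma$ be a closed Riemannian manifold of dimension $d$, and let $A$ be one plus its non-negative Laplacian. For an open set $V\subset\Sigma$, let $\D(V)$ be the space of real smooth Cauchy data $u=(\varphi,\varpi)$ with compact support in $V$. It carries the symplectic form
\[
\sigma(u_1,u_2)=\langle\varphi_1,\varpi_2\rangle-\langle\varpi_1,\varphi_2\rangle ,
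\]
and $\W(V)$ denotes its Weyl algebra. Put
\[
Uu=2^{-1/2}\bigl(A^{1/4}\varphi+iA^{-1/4}\varpi\bigr),\qquad\|u\|_s=\|A^{s/2}Uu\|_{L^2}.
\]
The norm $\|\cdot\|_s$ is equivalent to that of $H^{s+1/2}\oplus H^{s-1/2}$. We have $\langle Uu,Uv\rangle=\mu_0(u,v)+\frac i2\sigma(u,v)$, where $\mu_0$ is the covariance of the ground state of mass one on $\Rl\times\Sigma$.

Expanding $Uu$ in an eigenbasis of $A$ identifies $\D(\Sigma)$ with the sequence space of Section~\ref{sec:fock}. By Weyl's law the $j$-th eigenvalue of $A$ is comparable to $j^{2/d}$, so
\begin{equation}\label{eq:weyl}
\|u\|_{-s}\asymp|z|_\theta,\qquad\theta=2s/d .
\end{equation}

We call a bilinear form $B$ \emph{smoothing} if $|B(u,v)|\le C_s\|u\|_{-s}\|v\|_{-s}$ for all $s$. An operator $R$ is smoothing if $\|Ru\|_s\le C_s\|u\|_{-s}$ for all $s$.

\begin{proposition}\label{prop:channel}
Let $\tV\Subset V$ be open subsets of $\Sigma$. There are a linear map $X:\D(\Sigma)\to\D(V)$, bounded in each norm $\|\cdot\|_s$, and a symmetric bilinear form $Y$ on $\D(\Sigma)$ with the following properties.
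\begin{enumerate}
\item The formula $\Phi(W(u))=e^{-Y(u,u)/2}W(Xu)$ defines a unital completely positive map $\Phi:\W(\Sigma)\to\W(V)$ which is the identity on $\W(\tV)$.
\item The form $\mu_0(X\cdot,X\cdot)+Y-\mu_0$ is smoothing.
\end{enumerate}
\end{proposition}

We start from a partition of unity on the one-particle space, as in the localization maps of \cite{DG,Lew}. Such a partition preserves the Fock vacuum, but it is only approximately local in terms of Cauchy data. We make it exactly local by a smoothing correction, and restore complete positivity by a smoothing contribution to $Y$.

\begin{proof}
Choose real functions $\chi_0,\vartheta,\chi_1\in C_0^\infty(V)$ such that $\chi_0=1$ on $\tV$, $\vartheta=\pi/2$ near $\supp\chi_0$, and $\chi_1=1$ near $\supp\vartheta$. Put
\[
X_0=U^{-1}(\sin\vartheta)U,\qquad Z_0=U^{-1}(\cos\vartheta)U .
\]
Then
\begin{equation}\label{eq:part}
\langle UX_0u,UX_0v\rangle+\langle UZ_0u,UZ_0v\rangle=\langle Uu,Uv\rangle .
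\end{equation}
On the two components of the data, $X_0$ acts as $A^{\mp1/4}(\sin\vartheta)A^{\pm1/4}$, and similarly for $Z_0$. Powers of $A$ are pseudodifferential operators \cite{See}. Hence $X_0$ and $Z_0$ are bounded in all norms $\|\cdot\|_s$, and by pseudolocality
\[
(1-\chi_1)X_0,\qquad\chi_0(1-X_0),\qquad(1-X_0)\chi_0,\qquad Z_0\chi_0
\]
are smoothing. It follows that
\[
X=\chi_1\bigl[1-(1-\chi_0)(1-X_0)(1-\chi_0)\bigr],\qquad Z=Z_0(1-\chi_0)
\]
differ from $X_0$ and $Z_0$ by smoothing operators. The range of $X$ lies in $\D(V)$, and $Xv=v$ on $\tV$ for every $v$. For $u\in\D(\tV)$ we have $Xu=u$ and $Zu=0$.

By \eqref{eq:part}, the two forms
\[
\mu_0(X\cdot,X\cdot)+\mu_0(Z\cdot,Z\cdot)-\mu_0,\qquad r:=\sigma-\sigma(X\cdot,X\cdot)-\sigma(Z\cdot,Z\cdot)
\]
are smoothing. Moreover $r(u,\cdot)=0$ for $u\in\D(\tV)$, because $\sigma(u,Xv)=\sigma(u,v)$ for such $u$.

Write $r(u,v)=\mu_0(u,Bv)$, where $B$ is a skew-adjoint operator on the real Hilbert space defined by $\mu_0$. Put $Y_1(u,v)=\frac12\mu_0(u,|B|v)$. As $B$ is normal,
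\[
\tfrac14r(u,v)^2\le Y_1(u,u)Y_1(v,v).
\]
The form $Y_1$ vanishes on $\D(\tV)\subset\ker B$. It is also smoothing. Indeed, $\||B|v\|_0=\|Bv\|_0\le C_s\|v\|_{-s}$ for all $s$. So the matrix entries of $|B|$ in the real basis formed by the $e_j$ and $ie_j$ decay rapidly in the column index, and by symmetry in the row index too.

Now set $Y=\mu_0(Z\cdot,Z\cdot)+Y_1$. Then b) holds, and $Y$ vanishes on $\D(\tV)$. The form $\sigma'=\sigma-\sigma(X\cdot,X\cdot)=\sigma(Z\cdot,Z\cdot)+r$ satisfies
\[
\tfrac14\sigma'(u,v)^2\le Y(u,u)Y(v,v)
\]
by the Cauchy-Schwarz inequality. This is the criterion of \cite{DVV} for complete positivity. To see it directly, note that $Y$ is the covariance of a quasi-free state for the presymplectic form $\sigma'$. Let $W'(u)$ be the Weyl operators and $\Omega'$ the cyclic vector of that state. The unitaries $W(Xu)\otimes W'(u)$ obey the Weyl relations for $\sigma$, so they define a homomorphism of $\W(\Sigma)$. Taking the expectation in $\Omega'$ in the second factor gives $\Phi$.
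\end{proof}

\section{The modular $\ell^p$-condition for free scalar fields}\label{sec:free}

Let $M$ be a globally hyperbolic spacetime of dimension $d+1\ge2$. We consider the equation $(\Box+\mathcal V)u=0$ with an arbitrary real smooth potential $\mathcal V$. Let $\Sol$ be the symplectic space of real smooth solutions with compactly supported Cauchy data. For a region $O$, let $\Sol(O)\subset\Sol$ be the image of the real test functions in $O$ under the causal propagator. The corresponding Weyl algebras are $\W(M)$ and $\W(O)$.

Cauchy surfaces are taken smooth and spacelike. Recall that $\Sol(O)$ can be identified with the compactly supported data on a Cauchy surface of the spacetime $O$. It contains every solution whose data on a Cauchy surface of $M$ have compact support in $O$.

Fix a Cauchy surface $\C$ of $M$, and let $\|u\|_s$ be an $H^{s+1/2}\oplus H^{s-1/2}$ norm of the data of $u$ on $\C$. All estimates are understood on a fixed space $\Sol(O)$, with constants that may depend on $O$. There, different choices of $\C$ give equivalent norms for each real $s$, by the energy estimates \cite{BT}. Compact pieces of Cauchy surfaces of regions may also be used, since they extend to Cauchy surfaces of $M$ \cite{BS06}. We have $|\sigma(u,v)|\le C\|u\|_s\|v\|_{-s}$. A form on $\Sol$ is called smoothing if it is smoothing on each $\Sol(O)$. This means that it is given by a smooth bisolution.

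We fix a quasi-free Hadamard state $\omega_\mu$ and define $P_n$ by \eqref{eq:Pn}. A \emph{Hadamard state} is a state of class $C^2$ whose two-point function differs from that of $\omega_\mu$ by a smooth function, that is, for which $P_2$ is smoothing. We put
\begin{equation}\label{eq:mn}
m_n(\omega;s,O)=\sup\bigl\{|P_n(u)|^{1/n}:u\in\Sol(O),\ \|u\|_{-s}\le1\bigr\}
\end{equation}
and
\[
\gamma(s)=\frac12+\frac sd .
\]
For $s>0$, we say that $\omega$ has \emph{subcritical growth of order $s$ on $O$} if it is of class $C^\infty$, all $m_n(\omega;s,O)$ are finite, and $m_n(\omega;s,O)=o(n^{\gamma(s)})$. Equivalently, for every $\eps>0$,
\begin{equation}\label{eq:growth}
|P_n(u)|\le C_\eps\bigl(\eps\,n^{\gamma(s)}\|u\|_{-s}\bigr)^n,\qquad n\ge0,\ u\in\Sol(O).
\end{equation}
This property does not depend on the choice of $\omega_\mu$, by Lemma~\ref{lem:gauss} below. Our main result is the following.

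\begin{theorem}\label{thm:main}
Let $\omega$ be a Hadamard state on $\W(M)$.
\begin{enumerate}
\item If on each region $\omega$ has subcritical growth of arbitrarily large orders $s$, then $\omega$ satisfies the modular $\ell^p$-condition.
\item Without any growth assumption, $\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})=O((\log n)^{-N})$ for all $N$, all $\alpha\in(0,\frac12)$ and all regions $\tO\Subset O$.
\item The GNS representations of $\omega$ and $\omega_\mu$ restrict to quasi-equivalent representations of $\W(O)$, for every region $O$.
\end{enumerate}
\end{theorem}

The hypothesis of a) holds as soon as $m_n(\omega;s,O)$ is finite and $O(n^\kappa)$ with an exponent $\kappa$ that does not depend on $s$. For a quasi-free Hadamard state, $P_{2n}=(2n-1)!!\,P_2^n$ and the odd moments vanish, so we may take $\kappa=\frac12$. This recovers \cite[Thm.~5.1]{LS}.

As another example, take a state given by a vector $b\Omega$ in the GNS space of $\omega_\mu$, where $b$ is any polynomial in fields and Weyl operators. Then $e^{\mu(u,u)/2}\omega(W(u))$ is a finite sum of polynomials times exponentials in finitely many functionals $\mu(v,u)$ and $\sigma(v,u)$. These are bounded in each norm $\|u\|_{-s}$, by \eqref{eq:mubound} below, so we may take $\kappa=0$. Thus a dense subspace of the GNS space of every quasi-free Hadamard state consists of vectors whose states satisfy the modular $\ell^p$-condition.

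The next theorem shows that the hypothesis of a), the rate in b) and the conclusion of a) are all optimal.

\begin{theorem}\label{thm:sharp}
The following assertions hold simultaneously for all $\alpha\in(0,\frac12)$, with states of class $C^\infty$ whose normal ordered $n$-point functions are all smooth.
\begin{enumerate}
\item Given a region $\tO$ and $p>0$, there is a Hadamard state $\omega$ with
\[
m_n(\omega;s,O')=O(n^{\gamma(s)})\qquad\text{for all }s\ge\tfrac12\text{ and all regions }O',
\]
such that $\Xi^{(\alpha)}_{\tO,O;\omega}$ is not $\ell^p$ for any $O\Supset\tO$.
\item Let $\eps_n>0$ satisfy $\eps_n=O((\log n)^{-N})$ for all $N$. There is a Hadamard state $\omega$ such that, for every pair $\tO\Subset O$, we have $\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})\ge\eps_n$ for all large $n$.
\item Let $\eps_n>0$ satisfy $\eps_n=O(n^{-N})$ for all $N$, and let $\tO$ be a region. There is a quasi-free Hadamard state $\omega$ such that, for every $O\Supset\tO$, we have $\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})\ge\eps_n$ for all large $n$.
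\end{enumerate}
\end{theorem}

With $\eps_n=e^{-\sqrt{\log n}}$, part b) gives a Hadamard state for which none of the modular maps is $\ell^p$ for any $p$. A nuclear map into a Hilbert space factors through a Hilbert-Schmidt operator and is therefore $\ell^2$. So this state also violates the original modular nuclearity condition, for every pair of regions.

\subsection{Upper bounds for Hadamard states}

\begin{lemma}\label{lem:gauss}
Let $s>0$, and let $B$ be a quadratic form with $|B(u)|\le K\|u\|_{-s}^2$. If the Taylor coefficients $P_n(u)=(-i\,d/dt)^nF(tu)|_{t=0}$ of a function $F$ satisfy \eqref{eq:growth} for every $\eps>0$, then so do those of $e^{-B/2}F$.
\end{lemma}
\begin{proof}
The new coefficients are
\[
\sum_{k\le n/2}\binom n{2k}(2k-1)!!\,B(u)^kP_{n-2k}(u).
\]
Since $\gamma(s)>\frac12$, we have $(2k-1)!!\,K^k\le C'_\eps(\eps(2k)^{\gamma(s)})^{2k}$. The sum is therefore at most $C_\eps C_\eps'(2\eps\,n^{\gamma(s)}\|u\|_{-s})^n$ in modulus.
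\end{proof}

We pass to a closed manifold by a version of the deformation argument of Fulling, Narcowich and Wald \cite{FNW}; compare \cite{Few} and \cite[Thm.~2.13]{LS}.

\begin{lemma}\label{lem:deform}
Given regions $\tO\Subset O$, there are a closed Riemannian $d$-manifold $\Sigma$, open sets $\tV\Subset V\subset\Sigma$ and a linear symplectic map $T:\D(V)\to\Sol(O)$ such that
\begin{enumerate}
\item $\Sol(\tO)\subset T\D(\tV)$,
\item $\|Tu\|_s\asymp\|u\|_s$ for each $s\in\Rl$,
\item $\mu(T\cdot,T\cdot)-\mu_0$ is smoothing on $\D(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $O=\Rl\times\C_O$, with metric $\beta\,dt^2-h_t$ and Cauchy slices \cite{BS05}. At $t=0$, the elements of $\Sol(\tO)$ have their data in a fixed compact set $K$. Choose relatively compact open sets
\[
K\subset\tV\Subset V\Subset V'\Subset\C_O .
\]
Embed a neighborhood of $\overline{V'}$ in a closed manifold $\Sigma$, by doubling a compact domain with smooth boundary. Extend $(\beta,h_t,\mathcal V)$ from $[-1,1]\times V'$ to $\Rl\times\Sigma$, and give $\Sigma$ the metric $h_0$.

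For small $\delta>0$, interpolate convexly between $(\beta,h_t,\mathcal V)$ for $t\ge-\delta$ and $(1,h_0,1)$ for $t\le-2\delta$. The resulting spacetime is globally hyperbolic, because $\Sigma$ is compact. Its propagation speed for $-3\delta\le t\le0$ is bounded uniformly in $\delta$.

Let $T$ be the evolution of Cauchy data from $t=-3\delta$ to $t=0$. Both $T$ and $T^{-1}$ enlarge supports by a distance $O(\delta)$. For small $\delta$, the data in $T\D(V)$ are therefore supported in a fixed compact subset of $V'$, and we regard them as elements of $\Sol(O)$. Likewise $T^{-1}$ maps data supported in $K$ into $\D(\tV)$. This gives a), and b) is the energy estimate.

The ground state of the ultrastatic part is Hadamard, and it extends to a Hadamard state on the whole deformed spacetime \cite{FNW,KW,Rad}. Its covariance at $t=0$ is $\mu_0(T^{-1}\cdot,T^{-1}\cdot)$. Near $\{0\}\times V'$ the two spacetimes and field equations coincide. There the two-point function of this state differs from that of $\omega_\mu$ by a smooth function, which gives c).
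\end{proof}

Every region can play the role of $\tO$. The lemma thus implies that on each $\Sol(O)$,
\begin{equation}\label{eq:mubound}
|\mu(u,v)|\le C\|u\|_s\|v\|_{-s},\qquad s\in\Rl .
\end{equation}
We now prove a local estimate, which needs only a finite amount of regularity.

\begin{proposition}\label{prop:local}
Let $\tO\Subset O$, let $s>d/2$, and let $\omega$ be a state on $\W(O)$.
\begin{enumerate}
\item If $\omega$ has subcritical growth of order $s$ on $O$, then $\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})=O(n^{-q})$ for all $q<\bar\alpha(\frac sd-\frac12)$.
\item If $\omega$ is of class $C^2$ and $m_2(\omega;s,O)<\infty$, then $\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})=O((\log n)^{-q})$ for all $q<2\bar\alpha s/d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $T$ from Lemma~\ref{lem:deform}, and $X,Y,\Phi$ from Proposition~\ref{prop:channel}. The homomorphism $W(u)\mapsto W(Tu)$ identifies $\W(V)$ with a subalgebra of $\W(O)$. Under this identification $\W(\tO)\subset\W(\tV)$, and $\Phi$ maps $\W(\Sigma)$ into $\W(O)$ while fixing $\W(\tO)$.

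The state $\hat\omega=\omega\circ\Phi$ on $\W(\Sigma)$ has the same differentiability class as $\omega$. It satisfies
\[
e^{\mu_0(u,u)/2}\hat\omega(W(u))=e^{-B(u,u)/2}\;e^{\mu(TXu,TXu)/2}\,\omega(W(TXu)),
\]
where $B=\mu(TX\cdot,TX\cdot)+Y-\mu_0$. This form is smoothing, by Lemma~\ref{lem:deform}~c) and Proposition~\ref{prop:channel}~b). The map $TX$ is bounded for $\|\cdot\|_{-s}$.

Put $\theta=2s/d>1$, so that $\gamma(s)=(1+\theta)/2$. In case a), Lemma~\ref{lem:gauss} and \eqref{eq:weyl} show that $\hat\omega$ satisfies the hypothesis of Theorem~\ref{thm:fock}~b). In case b), its second normal ordered moment is $P_2(TXu)+B(u,u)$, so it satisfies the hypothesis of Theorem~\ref{thm:fock}~a).

In both cases $\hat\omega$ has a density matrix $\rho$ in the irreducible Fock representation $\pi_0$. For every $\eta\in(1,\theta)$ we have $\tau_k(\rho)=O(k^{1-\eta})$ in case a) and $\tau_k(\rho)=O((\log k)^{-\eta})$ in case b). Proposition~\ref{prop:upper} with $k=\lfloor\sqrt n\rfloor$ gives the claims.
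\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts a) and b) follow from Proposition~\ref{prop:local} by letting $s\to\infty$.

For c), choose regions $\tO\Subset O$ and keep the notation of the last proof. We show that $\pi_\omega$ and $\pi_0$ are quasi-equivalent on $\W(\tV)\supset\W(\tO)$. This suffices, because $\tO$ is arbitrary and $\Sigma$ and $T$ do not depend on $\omega$.

On $\W(\tV)$ the state $\omega$ coincides with $\hat\omega$, so it is given by $\rho$. For $v\in\Sol$, the functional $u\mapsto\sigma(v,TXu)$ on $\D(\Sigma)$ is bounded in all norms $\|\cdot\|_{-s}$. It therefore equals $\sigma(v',\cdot)$ for some $v'\in\D(\Sigma)$. The vector $\pi_\omega(W(v))\Omega$ thus induces on $\W(\tV)$ the state with density matrix $\pi_0(W(v'))\rho\,\pi_0(W(v'))^*$. These vectors are total, and the vectors inducing $\pi_0$-normal functionals form a closed subspace. Hence there is a normal surjective homomorphism
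\[
\pi_0(\W(\tV))''\to\pi_\omega(\W(\tV))'',\qquad\pi_0(x)\mapsto\pi_\omega(x).
\]
Its kernel is generated by a central projection $e\ne1$.

For $v\in\D(\Sigma)$, conjugation by $W(v)$ acts on $\W(\tV)$ in the same way as conjugation by $W(\chi_0v)\in\W(V)$. This automorphism is unitarily implemented in both representations, so it preserves the kernel. Therefore $e$ commutes with $\pi_0(W(v))$ for all $v\in\D(\Sigma)$. Irreducibility gives $e=0$.
\end{proof}

\subsection{Lower bounds for Hadamard states}

The states in Theorem~\ref{thm:sharp} are mixtures of coherent states. For $f\in\Sol$ we write
\[
\omega_f(W(u))=e^{i\sigma(f,u)}\omega_\mu(W(u)).
\]
This state has $P_n(u)=\sigma(f,u)^n$.

\begin{lemma}\label{lem:bumps}
Let $\tO$ be a region. For each integer $L\ge1$ there are $f_j,g_j\in\Sol(\tO)$, $1\le j\le L^d$, with $\sigma(g_i,g_j)=0$, $\sigma(f_i,g_j)=\delta_{ij}$ and
\[
\|g_j\|_0\le C,\qquad\Bigl\|\sum_jz_jf_j\Bigr\|_s\le C_sL^{d\gamma(s)}\max_j|z_j|\quad(s\ge\tfrac12).
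\]
The constants do not depend on $L$.
\end{lemma}
\begin{proof}
Take a closed coordinate cube in the intersection of $\tO$ with a Cauchy surface, and divide it into $L^d$ equal cubes. Let $b_j$ be a rescaled copy of a fixed non-zero real bump function, supported inside the $j$-th cube. For $r\ge0$,
\[
\|b_j\|_{H^r}\le C_rL^{r-d/2},\qquad\Bigl\|\sum_jz_jb_j\Bigr\|_{H^r}\le C_rL^r\max_j|z_j| .
\]
This is clear for integer $r$, and follows by interpolation in general. Let $g_j$ have the data $(L^{(d-1)/2}b_j,0)$, and let $f_j$ have the data $(0,-\kappa_jL^{(d+1)/2}b_j)$. The constants $\kappa_j\asymp1$ are fixed by $\sigma(f_j,g_j)=1$. Since $\frac{d+1}2+s-\frac12=d\gamma(s)$, the bounds follow.
\end{proof}

\begin{lemma}\label{lem:code}
Let $\tO$ be a region. For each $L\ge1$ there is a finite mixture $\omega_L$ of coherent states with the following properties.
\begin{enumerate}
\item Each $f$ occurring in $\omega_L$ satisfies $|\sigma(f,u)|\le C_{s,O'}L^{d\gamma(s)}\|u\|_{-s}$ for $u\in\Sol(O')$ and $s\ge\frac12$. The constants do not depend on $L$.
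\item If $\omega$ is a state of class $C^0$ with $\omega\ge c\,\omega_L$, $c>0$, and if $O\Supset\tO$, then
\[
\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})\ge\sqrt{c/8}\qquad\text{for }n\le\tfrac12e^{L^d/8}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=L^d$. We use the Gilbert-Varshamov packing argument. Let $Z\subset\{\pm1\}^J$ be a maximal set whose elements differ pairwise in at least $J/4$ places. By Hoeffding's inequality, a Hamming ball of radius $J/4$ contains at most $2^Je^{-J/8}$ points. Maximality then gives $N:=|Z|\ge e^{J/8}$. Distinct points of $Z$ have Euclidean distance at least $\sqrt J$.

For $z\in Z$ let $\omega_z$ be the coherent state with $f=\kappa\sum_jz_jf_j$, where $\kappa>0$ is chosen below. Put $\omega_L=N^{-1}\sum_z\omega_z$. Then a) follows from Lemma~\ref{lem:bumps}.

For b), work in the GNS representation $\pi$ of $\omega$ on $\W(O)$. Each $\omega_z$ is dominated by a multiple of $\omega$, and is therefore normal. The generators $\phi(g_j)$ of the groups $\pi(W(tg_j))$ commute strongly. In the state $\omega_z$ their joint distribution is Gaussian, with mean $\kappa z$ and total variance $\sum_j\mu(g_j,g_j)\le CJ$, by \eqref{eq:mubound}.

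Let $E_z\in\pi(\W(\tO))''$ be their joint spectral projection for the open ball of radius $\kappa\sqrt J/2$ about $\kappa z$. These projections are mutually orthogonal. By Chebyshev's inequality, $\omega_z(E_z)\ge1-4C/\kappa^2$. We fix $\kappa$, independently of $L$, so that this is at least $\frac34$.

The matrix $(\omega_z(E_w))_{z,w}$ then differs from the identity by at most $\frac12$ as an operator on $\ell^\infty(Z)$. Its inverse has norm at most $2$. Hence every function on $Z$ of modulus at most $\frac12$ has the form $z\mapsto\omega_z(x)$, with $x=\sum_wy_wE_w$ and $\|x\|\le1$. Identify $Z$ with a cyclic group, and apply this to its $N$ characters multiplied by $\frac12$. For the uniform measure of total mass $c$, these functions are orthogonal and have norm $\sqrt c/2$. Proposition~\ref{prop:lower} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In a) and b) we construct countable mixtures $\omega=\int\omega_f\,dP(f)$ such that, for all $n$, $s$ and $O'$,
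\begin{equation}\label{eq:mom}
\int\Bigl(\sup_{u\in\Sol(O'),\,\|u\|_{-s}\le1}|\sigma(f,u)|\Bigr)^ndP(f)<\infty .
\end{equation}
Such a state is of class $C^\infty$, with $P_n(u)=\int\sigma(f,u)^ndP(f)$. Its normal ordered $n$-point functions are smooth, and in particular it is Hadamard.

a) Let $\omega=\sum_Lc_L\omega_L$, with weights $c_L$ proportional to $e^{-L^d/(8p)}$. Write $\gamma=\gamma(s)$. Since $x^{\gamma n}e^{-x/(16p)}\le(16p\gamma n)^{\gamma n}$ for $x\ge0$, the integral \eqref{eq:mom} is at most
\[
C_{s,O'}^n\sum_Lc_LL^{d\gamma n}\le C\,C_{s,O'}^n(16p\gamma n)^{\gamma n}.
\]
Thus $m_n=O(n^\gamma)$. On the other hand, Lemma~\ref{lem:code}~b) gives, for every $L$,
\[
\sum_n\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})^p\ge\tfrac12e^{L^d/8}(c_L/8)^{p/2}=c'e^{L^d/16}
\]
with $c'>0$ independent of $L$. So the sum diverges.

b) Put
\[
c_L=8\sup\{\eps_n^2:n\ge\tfrac12e^{(L-1)^d/8}\}.
\]
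This sequence decays faster than every inverse power of $L$. Choose regions $\tO_1,\tO_2,\dots$ such that each region contains one of them, and regions $O_1\Subset O_2\Subset\dots$ that exhaust $M$. Let $\omega_{i,L}$ be the states of Lemma~\ref{lem:code} for $\tO_i$, and let $C^{(i)}_{s,O'}$ be the corresponding constants. Choose increasing integers $L_i\ge i$ with
\[
L_i\ge\max_{k\le i}C^{(i)}_{k,O_k},\qquad\sum_{L\ge L_1}Lc_L\le1 .
\]
For each $L$ there are at most $L$ indices $i$ with $L_i\le L$. We can therefore define a state
\[
\omega=c_0\,\omega_\mu+\sum_i\sum_{L\ge L_i}c_L\,\omega_{i,L}
\]
with a suitable $c_0\ge0$. For $s=k$ and $O'=O_k$, the terms with $i\ge k$ contribute at most $\sum_LLc_LL^{(1+d\gamma(k))n}<\infty$ to \eqref{eq:mom}. Each of the finitely many other values of $i$ also contributes a finite amount. So \eqref{eq:mom} holds.

If $\tO_i\subset\tO\Subset O$ and $L\ge L_i$, Lemma~\ref{lem:code}~b) gives
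\[
\alpha_n(\Xi^{(\alpha)}_{\tO,O;\omega})\ge\sqrt{c_L/8}\ge\eps_n\qquad\text{for }\tfrac12e^{(L-1)^d/8}\le n\le\tfrac12e^{L^d/8}.
\]
These ranges cover all large $n$.

c) Put $t_L=L\sup\{\eps_n^2:n\ge\frac12(L-1)^d\}$, which decays rapidly in $L$. With the solutions $f_j=f_{L,j}$ of Lemma~\ref{lem:bumps}, define
\[
\mu'(u,u)=\mu(u,u)+\sum_Lt_L\sum_j\sigma(f_{L,j},u)^2 .
\]
Then $\mu'\ge\mu$, and $\mu'-\mu$ is smoothing. So $\omega=\omega_{\mu'}$ is a quasi-free Hadamard state.

Fix $L$, and let $\mu''$ be $\mu'$ without the $L$-th term. Then $\omega=\int\omega_z\,dP(z)$, where the $z_j$ are independent centered Gaussian variables of variance $t_L$ and
\[
\omega_z(W(u))=e^{i\sum_jz_j\sigma(f_j,u)}e^{-\mu''(u,u)/2}.
\]
For $x_j=\frac1{2i}(W(g_j)-W(-g_j))$ we find $\omega_z(x_j)=e^{-\mu''(g_j,g_j)/2}\sin z_j$. Here $\mu''(g_j,g_j)\le\mu'(g_j,g_j)$ is bounded uniformly in $j$ and $L$. These $L^d$ functions are orthogonal, with norms at least $c\sqrt{t_L}$ for some $c>0$ independent of $L$. Proposition~\ref{prop:lower} yields $\alpha_n\ge c\sqrt{t_L/2}$ for $n\le\frac12L^d$. For large $L$ and $n\ge\frac12(L-1)^d$ this bound exceeds $\eps_n$.
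\end{proof}

\subsection{On quasi-free states that are not locally normal}

We turn to the question raised in \cite[Sect.~5.3 and~6]{LS}.

\begin{theorem}\label{thm:beam}
Let $\Gamma$ be an inextendible null geodesic in $M$. There is a quasi-free state $\omega$, with a distributional two-point function and vanishing one-point function, such that
\begin{enumerate}
\item $\omega$ satisfies the modular $\ell^p$-condition,
\item on $\W(O)$ the state $\omega$ is not normal in the GNS representation of $\omega_\mu$, for any region $O$ that meets $\Gamma$.
\end{enumerate}
\end{theorem}

We obtain $\omega$ by squeezing a sparse sequence of modes concentrated on $\Gamma$. Up to smoothing errors, these modes can be localized in any region that meets $\Gamma$, and they are invisible away from $\Gamma$.

\begin{lemma}\label{lem:beams}
There are numbers $\lambda_1\ge2$, $\lambda_{j+1}\ge\lambda_j^2$, and solutions $u_j\in\Sol$ with data in a fixed compact subset of $\C$, such that
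\begin{equation}\label{eq:type}
\|u_j\|_s\le C_s\lambda_j^{s+d+1}\qquad\text{for all }s\in\Rl,
\end{equation}
$\|u_j\|_0\to\infty$, and $\lambda_j^Nu_j\to0$ in $C^\infty(M\setminus\Gamma)$ for every $N$.
\end{lemma}
\begin{proof}
We use Gaussian beams \cite{Ral}; see also \cite{Sbi}. Given $N$ and a compact set $K\subset M$, that construction provides a smooth phase $\psi$ and an amplitude $b_\lambda=\sum_{k\le N'}\lambda^{-k}b_k$, supported in an arbitrarily thin tube around $\Gamma$, with
\[
(\Box+\mathcal V)(e^{i\lambda\psi}b_\lambda)=O(\lambda^{-N})\quad\text{in }C^N(K).
\]
Along $\Gamma\cap K$, the covector $d\psi$ is real, null and non-zero, and $b_0\ne0$. In the tube, $\mathrm{Im}\,\psi$ is comparable to the squared distance from $\Gamma$.

Let $w_\lambda$ be the exact solution with the same data on $\C$. Let $(K_j)$ be a compact exhaustion of $M\setminus\Gamma$, and fix $j$. If $K$ and $N$ are large enough, the energy estimates give $w_\lambda=O(\lambda^{-j-d-1})$ in $C^j(K_j)$. The differential of $\psi|_\C$ does not vanish in the tube. Differentiation and integration by parts therefore give $\|w_\lambda\|_s=O(\lambda^{s+1/2})$, uniformly for $|s|\le j$. The $L^2(\C)$ norm of $w_\lambda$ is at least $c\lambda^{-d/4}$ for large $\lambda$.

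Let $u_j$ be the real or the imaginary part of $\lambda_j^dw_{\lambda_j}$, whichever has the larger norm $\|\cdot\|_0$. Choose $\lambda_j\ge\lambda_{j-1}^2$ so large that
\[
\|u_j\|_s\le\lambda_j^{s+d+1}\ \ (|s|\le j),\qquad\|u_j\|_0\ge j,\qquad\|u_j\|_{C^j(K_j)}\le\lambda_j^{-j}.
\]
These inequalities imply the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beam}]
\emph{Construction.} For any sequence $(u_j)$ with data in a fixed compact set and satisfying \eqref{eq:type}, define
\[
Gv=\sum_j\sigma(u_j,v)\,u_j,\qquad v\in\Sol .
\]
By \eqref{eq:type}, $\|Gv\|_s\le C\|v\|_{s+2d+3}$ for all $s$. In particular, products of $G$ with smoothing operators are smoothing. The form $\sigma(Gv,w)=\sum_j\sigma(u_j,v)\sigma(u_j,w)$ is symmetric, so $G$ is infinitesimally symplectic.

The matrix $\Lambda_{jk}=\sigma(u_j,u_k)$ is antisymmetric. For $j<k$ and $s>0$,
\[
|\Lambda_{jk}|\le C\|u_j\|_s\|u_k\|_{-s}\le C'\lambda_k^{(3d+3-s)/2},
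\]
because $\lambda_j\le\lambda_k^{1/2}$. Hence all the submultiplicative norms $\sum_{j,k}(\lambda_j\lambda_k)^N|\Lambda_{jk}|$, $N\ge0$, are finite. For $n\ge2$ we have
\[
G^nv=\sum_{j,k}(\Lambda^{n-1})_{jk}\,\sigma(u_k,v)\,u_j .
\]
It follows that $G^2$ is smoothing, that the exponential series converges, and that
\begin{equation}\label{eq:exp}
e^{tG}=1+tG+\text{smoothing}
\end{equation}
is a one-parameter group of continuous symplectic automorphisms of $\Sol$.

Take the sequence of Lemma~\ref{lem:beams}, put $S=e^G$, and let $\omega$ be the quasi-free state with covariance $\mu(S\cdot,S\cdot)$.

\emph{Localization.} Let $O'$ be a region that meets $\Gamma$, and take a Cauchy surface through a point $x\in\Gamma\cap O'$. The geodesic meets this surface only at $x$. Multiply the data of $u_j$ on it by a cutoff function that is supported in $O'$ and equals one near $x$. This gives $u_j'\in\Sol(O')$, with data in a fixed compact set, such that
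\begin{equation}\label{eq:negl}
\|u_j-u_j'\|_s=O(\lambda_j^{-N})\qquad\text{for all }s,N .
\end{equation}
The sequence $(u'_j)$ satisfies \eqref{eq:type}, and so defines an operator $G'$. By \eqref{eq:negl}, $G-G'$ is smoothing. Hence so is $GG'=G^2+G(G'-G)$. With \eqref{eq:exp} we conclude that
\begin{equation}\label{eq:fact}
S=S''e^{G'},\qquad S''-1\ \text{smoothing}.
\end{equation}
The operators $e^{\pm G'}-1$ have their range in $\Sol(O')$.

\emph{Proof of a).} Given $\tO\Subset O$, choose regions $\tO\Subset O_1\Subset O_2\Subset O$.

Suppose first that $\Gamma$ does not meet $O_2$. The elements of $\Sol(O_1)$ have their data in a fixed compact subset of a Cauchy surface of $O_2$. Evaluating $\sigma$ there, we get $|\sigma(u_j,v)|\le C\lambda_j^{-N}\|v\|_{-s}$ for $v\in\Sol(O_1)$ and all $s,N$. So $S-1$ is smoothing on $\Sol(O_1)$. By \eqref{eq:mubound}, the form $\mu(S\cdot,S\cdot)-\mu$ is smoothing there as well. Being quasi-free, $\omega$ has subcritical growth of all orders on $O_1$. Proposition~\ref{prop:local} shows that $\Xi^{(\alpha)}_{\tO,O_1;\omega}$ is $\ell^p$ for all $p$, and we may enlarge $O_1$ to $O$.

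Suppose next that $\Gamma$ meets $O_2$, and use \eqref{eq:fact} with $O'=O_2$. By \eqref{eq:mubound}, the covariance $\mu(S''\cdot,S''\cdot)$ defines a quasi-free Hadamard state $\omega''$. The state $\omega$ is the pull-back of $\omega''$ under the automorphism $W(v)\mapsto W(e^{G'}v)$, which maps each of $\W(O_2)$ and $\W(O)$ onto itself. So $\Xi^{(\alpha)}_{O_2,O;\omega}$ and $\Xi^{(\alpha)}_{O_2,O;\omega''}$ have the same approximation numbers. These decay rapidly by Theorem~\ref{thm:main}, and we may shrink $O_2$ to $\tO$.

\emph{Proof of b).} Localize with $O'=O$. We have $\|u_j'\|_0\to\infty$, and $\sigma$ identifies $H^{1/2}\oplus H^{-1/2}$ with its dual. Using a second cutoff function supported in $O$, we therefore find $v_j\in\Sol(O)$ with $\|v_j\|_0\le1$ and $\sigma(u_j',v_j)\to\infty$. By \eqref{eq:negl}, also $\sigma(u_j,v_j)\to\infty$. So \eqref{eq:exp} gives
\[
\sigma(Sv_j,v_j)=\sum_k\sigma(u_k,v_j)^2+O(1)\to\infty .
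\]
Now $\frac14\sigma(Sv_j,v_j)^2\le\mu(Sv_j,Sv_j)\mu(v_j,v_j)$, and $\mu(v_j,v_j)$ is bounded. Hence $\mu(Sv_j,Sv_j)\to\infty$.

Put $w_j=v_j/\mu(Sv_j,Sv_j)^{1/2}$. Then $\mu(w_j,w_j)\to0$, so $W(w_j)\to1$ strongly in the GNS representation of $\omega_\mu$. Every normal state thus tends to $1$ on $W(w_j)$. But $\omega(W(w_j))=e^{-1/2}$ for all $j$.
\end{proof}

\section{Discussion}\label{sec:disc}

For free scalar fields, neither the Hadamard condition nor the modular $\ell^p$-condition implies the other. The Hadamard condition gives local quasi-equivalence and a logarithmic rate of approximation. Rapid approximation depends in addition on the probability of rare excitations with large entropy. There are about $e^{cL^d}$ distinguishable field configurations at resolution $1/L$. The Hadamard condition only asks that their total weight decay faster than every power of $L$, whereas the modular $\ell^p$-condition asks that it decay faster than $e^{-CL^d}$ for every $C$. This is the origin of the exponent $\frac12+\frac sd$.

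Theorem~\ref{thm:beam} shows that the modular $\ell^p$-condition does not select a single local folium, even among quasi-free states on Minkowski space. Lechner and Sanders suggested that, in this event, local quasi-equivalence could be imposed in addition. By Theorem~\ref{thm:sharp}, the combined criterion still excludes some Hadamard states. By Theorem~\ref{thm:main}, it admits all those whose moments grow subcritically.

Our growth condition is sufficient and sharp, but it is not necessary, as the states of Theorem~\ref{thm:beam} show. We have not found a necessary and sufficient condition. We also leave open whether quasi-free states with the modular $\ell^p$-condition must be locally primary. Finally, Hollands and Ruan formulated their conjecture for states on the polynomial field algebra. Theorem~\ref{thm:main}~c) settles it for states on the Weyl algebra, and makes no assertion about functionals that do not arise from such a state.

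\end{document}
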